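\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}

\newcommand\KK{\mathbb K}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\fm{\mathfrak m}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\val{val}
\DeclareMathOperator\trop{trop}
\DeclareMathOperator\VR{VR}
\DeclareMathOperator\VD{VD}
\DeclareMathOperator\PR{PR}
\DeclareMathOperator\PD{PD}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Polyhedral distances and power diagrams on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

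\begin{document}

\begin{abstract}
We show that the Voronoi diagram of a generic discrete set, for an arbitrary polyhedral gauge, is the tropicalization of a power diagram over real Puiseux series, restricted to a toric variety.
This includes the symmetric tropical distance.
For the asymmetric tropical distance we determine exactly which Voronoi diagrams come from power diagrams, sharpening a theorem of Com\u{a}neci and Joswig.
Finally, for gauges with $N$ facets in dimension $d\geq 2$, we prove that $m$ generic sites produce $\Theta(m^{\min(\lfloor N/2\rfloor,\,d-1)})$ Voronoi cells in the worst case.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A polyhedral gauge is a distance function whose unit ball is a polytope, not necessarily centrally symmetric.
Tropical geometry supplies two examples on $\RR^n/\RR\one$.
The ball of the asymmetric tropical distance is a simplex, and its Voronoi diagrams appear in work of Amini and Manjunath \cite{AM}.
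The ball of the symmetric tropical distance is a zonotope, and its Voronoi diagrams were analyzed by Criado, Joswig and Santos \cite{CJS}.
We refer to \cite{ETC} for background on tropical convexity.

Our starting point is a theorem of Com\u{a}neci and Joswig \cite[Theorem~21]{CJ}, which describes asymmetric tropical Voronoi diagrams as tropicalizations of farthest power diagrams over Puiseux series.
It has two hypotheses.
No two sites may share a coordinate, and the set of sites must be \emph{super-discrete}, i.e., each of its coordinate projections must be discrete.
No lattice of rank at least two satisfies both, although the first hypothesis is relaxed for integral sites in \cite[\S7]{CJ}.
For the symmetric tropical distance, \cite{CJS} leaves open whether there is a description through convex polyhedra, and \cite{CJ} considers an analog of the theorem improbable.

Our first result extends the theorem to every polyhedral gauge, without super-discreteness (Theorem~\ref{th:lift}).
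If the ball has dimension $d$ and $N$ facets, then the power diagram lives in dimension $N$, and it is restricted to the positive part of a $d$-dimensional toric variety which depends only on the gauge.
The sites have to satisfy a local transversality condition, which holds for almost all finite sets.
For a simplex the toric variety meets every positive ray, so the restriction loses nothing.

Second, for the asymmetric tropical distance our hypothesis is also necessary (Theorem~\ref{th:dichotomy}).
A discrete set either is transversal, and then every lift of the sites works, or its Voronoi regions are not the tropicalizations of the regions of any power diagram in dimension $n$, whatever its sites and weights.

Third, we count the cells for $m$ generic sites and a fixed gauge.
Boissonnat, Sharir, Tagansky and Yvinec \cite{BSTY} proved that the worst case is $\Theta(m^{\lceil d/2\rceil})$ for simplices and cubes, as in the Euclidean setting.
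Icking and Ma \cite{IM} obtained the tight quadratic bound for all polyhedral gauges with $d=3$.
For $d\geq4$ the best general estimate known to us is $O(m^d\alpha(m))$, which comes from envelopes of piecewise linear functions \cite{Edelsbrunner}; here $\alpha$ is the inverse Ackermann function.
We prove the bound $O(m^{\min(\lfloor N/2\rfloor,d-1)})$, and we show that it is attained for all $N>d\geq2$ (Theorems~\ref{th:upper} and~\ref{th:lower}).
So the Euclidean order of magnitude is exceeded in every dimension $d\geq4$.
The earlier examples of such behavior that we know use sites of positive dimension \cite{Aronov,Glisse}, or a ball which is not a fixed polytope \cite{ACDG}.
The exponent $\lfloor N/2\rfloor$ comes from the power diagram, and its sharpness shows that the dimension $N$ in our first result cannot be lowered in general.
For the symmetric tropical distance we find $\Omega(m^{\lfloor(2n-1)/3\rfloor})$ cells.
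This is tight for $3\leq n\leq5$; the exact exponent for $n\geq6$ remains open.

\section{Polyhedral gauges and transversal sets of sites}\label{sec:gauges}
\noindent
Let $V$ be a real vector space of dimension $d\geq1$, and let $P\subset V^*$ be a polytope with vertices $\ell_1,\dots,\ell_N$ and with the origin as an interior point.
The distance from $x$ to $a$ is
\[
  \delta_a(x) \ := \ \max_{i\in[N]}\ell_i(x-a) \enspace .
\]
Every polyhedral gauge has this form, and $N$ is the number of facets of its ball.

\begin{example}\label{ex:tropical}
Take $V=\cH:=\{x\in\RR^n\mid\sum x_i=0\}\cong\RR^n/\RR\one$.
The $n$ forms $\ell_i(x)=x_i$ give the asymmetric tropical distance of \cite{CJ}, divided by $n$.
The $n(n-1)$ forms $\ell_{ij}(x)=x_i-x_j$, for $i\neq j$, give the symmetric tropical distance.
\end{example}

Throughout, the set of \emph{sites} $S\subset V$ is nonempty and \emph{discrete}, which means that its bounded subsets are finite.
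We put $\rho(x)=\min_{a\in S}\delta_a(x)$, and $D(x)$ is the finite set of sites attaining this minimum.
For nonempty $U\subseteq S$ let
\[
  \VR(U) \ := \ \{x\in V\mid U\subseteq D(x)\} \enspace .
\]
The nonempty sets of this form are the \emph{Voronoi cells}.
Ordered by inclusion, they form the \emph{Voronoi diagram} $\VD(S)$.
The cell $\VR(a)=\VR(\{a\})$ is the \emph{region} of $a$.

We identify each face of $P$ with the set of indices of its vertices.
The \emph{active} indices
\[
  I_a(x) \ := \ \{i\in[N]\mid \ell_i(x-a)=\delta_a(x)\}
\]
form a face.
On $W=V\times\RR$ we use the linear forms $\lambda_i(x,r)=\ell_i(x)-r$, which span $W^*$.
For a face $G$ we let $\varphi_G=\max_{i\in G}\lambda_i$, and $\Lambda(G)$ is the span of $\{\lambda_i\mid i\in G\}$; it has dimension $\dim G+1$.
Since $S$ is discrete, for fixed $x$ and all small $(v,s)\in W$ we have
\begin{equation}\label{eq:local}
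  D(x+v)\subseteq D(x) \,, \qquad \delta_a(x+v)-(\rho(x)+s)=\varphi_{I_a(x)}(v,s) \quad\text{for } a\in D(x) \enspace .
\end{equation}

\begin{definition}
The set $S$ is \emph{transversal} if, for every $x\in V$, every family $(\mu_a)_{a\in D(x)}$ with $\mu_a\in\conv\{\lambda_i\mid i\in I_a(x)\}$ is linearly independent.
It is \emph{generic} if, for every $x\in V$, the sum of the subspaces $\Lambda(I_a(x))$ over $a\in D(x)$ is direct.
\end{definition}

Generic sets are transversal, because $\mu_a(0,1)=-1$ forces $\mu_a\neq0$.
For transversal sets we have $|D(x)|\leq d+1$.
The next lemma shows that any finite set can be made generic by perturbing its sites one after another.

\begin{lemma}\label{lem:generic}
If $S$ is finite and generic, then $S\cup\{b\}$ is generic for all $b$ outside a finite union of affine hyperplanes.
\end{lemma}
\begin{proof}
Suppose that the condition fails for $S\cup\{b\}$ at $x$.
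Let $T$ be the set of nearest sites, $r$ their distance, and $G_a=I_a(x)$.
Then $|T|\geq2$, so $r>0$.
Fix a nontrivial relation $\sum_{a\in T}\mu_a=0$ with $\mu_a\in\Lambda(G_a)$, depending only on the family of faces.
As $S$ is generic, we have $b\in T$ and $\mu_b\neq0$.
Each $\mu_a$ vanishes at $(x-a,r)$.
This gives $\sum_{a\in T}\mu_a(a,0)=0$, and it also shows that $\mu_b$ does not vanish on all of $V\times\{0\}$.
So $b$ lies on a hyperplane determined by $T\setminus\{b\}$ and the faces, for which there are finitely many choices.
\end{proof}

Transversality enters through the following statement.
Its proof is the standard variational argument for surjectivity, in the manner of Ekeland.

\begin{lemma}\label{lem:onto}
Let $S$ be transversal, $x\in V$ and $T=D(x)$.
For any positive reals $c_{a,i}$ the map $F:W\to\RR^T$ with
\[
  F_a(w) \ = \ \log\sum_{i\in I_a(x)}c_{a,i}\,e^{\lambda_i(w)}
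\]
is surjective, and so is its differential at every point.
The map $\Phi=(\varphi_{I_a(x)})_{a\in T}$ from $W$ to $\RR^T$ is surjective, too.
\end{lemma}
\begin{proof}
The differential of $F_a$ is a convex combination of the $\lambda_i$ with $i\in I_a(x)$.
Hence all Jacobians $J$ of $F$ lie in one compact set of matrices with independent rows.
After fixing Euclidean norms, we get $\sigma>0$ with $\|J^\top u\|\geq\sigma\|u\|$ for all these $J$ and all $u$.
Given $y\in\RR^T$, the coercive function $\|F(w)-y\|+\frac{\sigma}{2}\|w\|$ has a minimizer $w$.
If $F(w)\neq y$, then the first summand has a gradient of length at least $\sigma$ at $w$, and a short step against that gradient decreases the sum.
Thus $F(w)=y$.

Now choose $w_k$ with $F(w_k)=ky$ for $k=1,2,\dots$
As $\Phi-F$ is bounded and $\Phi$ is positively homogeneous, $\Phi(w_k/k)$ tends to $y$.
The image of $\Phi$ is a finite union of polyhedral cones, so it is closed and contains $y$.
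\end{proof}

\begin{corollary}\label{cor:poset}
Let $S$ be transversal and $\VR(U)\neq\emptyset$.
Then $U=D(x')$ for some $x'\in V$.
In particular, $\VR(U)\subseteq\VR(U')$ if and only if $U'\subseteq U$.
\end{corollary}
\begin{proof}
Pick $x\in\VR(U)$, and pick $(v,s)$ such that $\Phi_a(v,s)$ is $0$ for $a\in U$ and $1$ for $a\in D(x)\setminus U$.
By \eqref{eq:local} we can take $x'=x+\epsilon v$ for small $\epsilon>0$.
\end{proof}

\section{Power diagrams on toric varieties}\label{sec:lift}
\noindent
As in \cite{CJ}, let $\KK$ be the field of generalized dual Puiseux series $\sum_k\alpha_kt^{r_k}$.
The coefficients and exponents are real, and the sequence $r_0>r_1>\cdots$ is finite or tends to $-\infty$.
This field is ordered by the sign of the leading coefficient, and it is real closed \cite{Markwig}.
We write $\val$ for the leading exponent, with $\val0=-\infty$.
On nonnegative series $\val$ is weakly increasing, and it takes sums to maxima.

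We also use the ultrametric absolute value $|\bm z|=e^{\val\bm z}$, which equals one on nonzero reals.
The field $\KK$ is complete, since in a Cauchy sequence the terms above any given exponent stabilize.
The exponential series is a group isomorphism $\exp$ from $\fm=\{\bm z\mid|\bm z|<1\}$ to $1+\fm$.
Thus each positive series is uniquely of the form $t^pe^q\exp\xi$, with $p,q\in\RR$ and $\xi\in\fm$, and so it has arbitrary real powers.

After choosing a basis of $V$ we read the $\ell_i$ as exponent vectors, and we define
\[
  \bm X \ := \ \bigl\{(\bm y^{\ell_1},\dots,\bm y^{\ell_N})\bigm|\bm y\in\KK_{>0}^d\bigr\} \ \subset \ \KK_{>0}^N \enspace .
\]
This is the positive part of a toric variety, with real exponents if $P$ is irrational.
Its points are given by
\begin{equation}\label{eq:X}
  \bm x_i \ = \ t^{\ell_i(x)}\,e^{\ell_i(v)}\exp\ell_i(\xi) \,, \qquad\text{where } x,v\in V \text{ and } \xi\in\fm^d \enspace .
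\end{equation}
The coordinatewise valuation of $\bm x$ determines $x$, and we write $x=\trop(\bm x)$.

A \emph{lift} $\bm S$ of $S$ assigns to each site $a$ any point $\bm a\in\KK_{>0}^N$ with $\val\bm a_i=-\ell_i(a)$ for all $i$.
Following \cite[\S5]{CJ} we take the farthest power diagram for the weights $\|\bm a\|^2=\sum\bm a_i^2$.
The power of $\bm x$ with respect to $\bm a$ is $\|\bm x-\bm a\|^2-\|\bm a\|^2=\|\bm x\|^2-2\langle\bm a,\bm x\rangle$.
Hence the cells are the convex cones
\[
  \PR(U) \ := \ \bigl\{\bm x\in\KK_{\geq0}^N\bigm|\langle\bm a,\bm x\rangle\leq\langle\bm b,\bm x\rangle\text{ for all }a\in U,\ b\in S\bigr\} \enspace .
\]
The \emph{restricted power diagram} $\PD_{\bm X}(\bm S)$ is the poset of the nonempty sets $\PR(U)\cap\bm X$.

We lift one point at a time, and so we never need the regions to be polyhedral.
For generic sites and rational $P$ the next lemma is a case of the principle that transverse positive tropical intersections lift; see Sturmfels' extension of Viro's patchworking \cite{Sturmfels}, and Rose and Telek \cite[\S4.3]{RT}.
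We give a direct proof under our weaker assumptions.

\begin{lemma}\label{lem:hensel}
Let $S$ be transversal with lift $\bm S$, let $x\in V$, and let $y_a$ be a positive real for each $a\in D(x)$.
Then there are $\bm x\in\bm X$ and $\bm r\in\KK_{>0}$ with $\trop(\bm x)=x$ and $\langle\bm a,\bm x\rangle=y_a\bm r$ for all $a\in D(x)$.
\end{lemma}
\begin{proof}
For $a\in T=D(x)$ the series $\bm a_it^{\ell_i(x)-\rho(x)}$ has valuation $\ell_i(x-a)-\rho(x)\leq0$.
So it equals $c_{a,i}+\bm\epsilon_{a,i}$, where $\bm\epsilon_{a,i}\in\fm$, and where the real number $c_{a,i}$ is positive for $i\in I_a(x)$ and zero otherwise.
Choose $0<\theta<1$ with $|\bm\epsilon_{a,i}|\leq\theta$ for all $a\in T$ and $i\in[N]$.

By Lemma~\ref{lem:onto} there is $w=(v,s)\in W$ with $\sum_ic_{a,i}e^{\lambda_i(w)}=y_a$ for all $a\in T$.
By the same lemma the linear map $J:W\to\RR^T$ with $J_a=\sum_ic_{a,i}e^{\lambda_i(w)}\lambda_i$ has a real right inverse $B$.
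For $\zeta\in\fm^{d+1}$ we have
\begin{equation}\label{eq:hensel}
  \sum_i(c_{a,i}+\bm\epsilon_{a,i})\,e^{\lambda_i(w)}\exp\lambda_i(\zeta) \ = \ y_a+J_a(\zeta)+E_a(\zeta) \enspace ,
\end{equation}
where
\[
  E_a(\zeta) \ = \ \sum_ie^{\lambda_i(w)}\Bigl(\bm\epsilon_{a,i}\exp\lambda_i(\zeta)+c_{a,i}\bigl(\exp\lambda_i(\zeta)-1-\lambda_i(\zeta)\bigr)\Bigr) \enspace .
\]
Every term of this power series in $\zeta$ either has a coefficient of absolute value at most $\theta$, or it has degree at least two and a coefficient of absolute value at most one.
Consider the ball $|\zeta|\leq\theta$ in the maximum norm.
There the ultrametric inequality yields $|E(\zeta)|\leq\theta$ and $|E(\zeta)-E(\zeta')|\leq\theta|\zeta-\zeta'|$.
As $B$ is real, $\zeta\mapsto-BE(\zeta)$ is a contraction of this complete ball.
At its fixed point $\zeta=(\xi,\xi_0)$ the right hand side of \eqref{eq:hensel} equals $y_a$.
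Define $\bm x$ by \eqref{eq:X} and put $\bm r=t^{\rho(x)}e^s\exp\xi_0$.
Then the left hand side of \eqref{eq:hensel} is $\langle\bm a,\bm x\rangle/\bm r$.
\end{proof}

This leads to our main result.

\begin{theorem}\label{th:lift}
Consider an arbitrary polyhedral gauge, a discrete transversal set of sites $S$, and any lift $\bm S$.
Then
\[
  \trop\bigl(\PR(U)\cap\bm X\bigr) \ = \ \VR(U) \qquad\text{for all nonempty } U\subseteq S \enspace .
\]
More precisely, each point of $\VR(U)$ has a preimage in $\bm X$ which lies in $\PR(a)$ exactly for $a\in U$.
The map $\trop$ induces an isomorphism of posets from $\PD_{\bm X}(\bm S)$ to $\VD(S)$.
\end{theorem}
\begin{proof}
For $\bm x\in\bm X$ with $\trop(\bm x)=x$, positivity gives $\val\langle\bm a,\bm x\rangle=\delta_a(x)$ for every site $a$.
Hence $\trop$ maps $\PR(U)\cap\bm X$ into $\VR(U)$.

Conversely, let $x\in\VR(U)$.
Apply Lemma~\ref{lem:hensel} with $y_a=1$ for $a\in U$ and $y_a=2$ for $a\in D(x)\setminus U$.
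Then $\val\bm r=\rho(x)$.
For each site $b\notin D(x)$ we have $\val\langle\bm b,\bm x\rangle>\rho(x)$, and thus $\langle\bm b,\bm x\rangle>\bm r$.
So $\langle\bm a,\bm x\rangle$ is minimal exactly for $a\in U$.

It follows that $\PR(U)\cap\bm X$ is nonempty if and only if $\VR(U)$ is.
In that case it is contained in $\PR(U')$ if and only if $U'\subseteq U$.
By Corollary~\ref{cor:poset} the Voronoi cells are ordered in the same way.
\end{proof}

\begin{example}
For the symmetric tropical distance, $\bm X$ consists of the points $(\bm y_i/\bm y_j)_{i\neq j}$ with $\bm y\in\KK_{>0}^n$.
These are the positive rank one matrices with unit diagonal.
The lift $\bm a_{ij}=t^{a_j-a_i}$ gives
\[
  \langle\bm a,\bm x\rangle \ = \ \Bigl(\sum_it^{-a_i}\bm y_i\Bigr)\Bigl(\sum_jt^{a_j}\bm y_j^{-1}\Bigr)-n \enspace .
\]
Here $\bm X$ cannot be replaced by a convex set in general.
Indeed, the valuation of a convex set of positive vectors is connected, whereas symmetric tropical Voronoi cells can be disconnected, even for sites in general position \cite{CJS}.
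To this extent the doubt expressed in \cite{CJ} is justified.
\end{example}

\section{A dichotomy for the asymmetric tropical distance}\label{sec:simplex}
\noindent
In this section $V=\cH$ and $\ell_i(x)=x_i$.
We extend $\delta_a(x)=\max_i(x_i-a_i)$ to $(\RR\cup\{-\infty\})^n$, and we view Voronoi cells as subsets of $\RR^n$ which are invariant under $\RR\one$.
Now $\bm X$ is the hypersurface $\bm x_1\cdots\bm x_n=1$ from \cite{CJ}, which meets each ray in $\KK_{>0}^n$ once.
The symbols $\geq$ and $\wedge$ denote the coordinatewise order and minimum, and $e_I$ is the indicator vector of $I\subseteq[n]$.

Extending a term from \cite[\S7]{CJ} to all discrete sets, we call $S$ \emph{sufficiently generic} if distinct sites with intersecting regions never share a coordinate.
For integral sites this corresponds to the genericity of Miller, Sturmfels and Yanagawa \cite{MSY}.
The implication from (a) to (c) below is then closely related to the equality of the hull and Scarf complexes \cite{BS,MSY}.

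\begin{lemma}\label{lem:meet}
Let $U\subseteq S$ be finite and nonempty, and let $y=\bigwedge_{a\in U}a$.
The following are equivalent:
\textup{(i)} $\delta_c(y)\geq0$ for all $c\in S$;
\textup{(ii)} $\VR(U)\neq\emptyset$;
\textup{(iii)} some $x\in(\RR\cup\{-\infty\})^n$ with at least one finite coordinate satisfies $\delta_a(x)\leq\delta_c(x)$ for all $a\in U$ and $c\in S$.
\end{lemma}
\begin{proof}
We have $\delta_a(y)\leq0$ for $a\in U$, so (i) gives $y\in\VR(U)$.
Clearly (ii) implies (iii).
Given (iii), add a multiple of $\one$ to $x$ such that $\delta_a(x)=0$ for $a\in U$.
Then $y\geq x$, whence $\delta_c(y)\geq\delta_c(x)\geq0$.
\end{proof}

\begin{theorem}\label{th:dichotomy}
For a discrete set $S\subset\cH$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is sufficiently generic.
\item[(b)] $S$ is transversal.
\item[(c)] For every lift, $\val$ maps each set $\PR(U)\cap\KK_{>0}^n$ onto $\VR(U)$, and this induces an isomorphism from the poset of nonzero cones $\PR(U)$ to $\VD(S)$.
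\item[(d)] There is a power diagram in $\KK^n$, with distinct sites indexed by $S$ and with arbitrary weights, such that for each $a\in S$ the map $\val$ sends the positive part of the region of $a$ onto $\VR(a)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $a,b\in D(x)$ and $i\in I_a(x)\cap I_b(x)$, then $a_i=b_i$.
So (a) makes the sets $I_a(x)$, for $a\in D(x)$, pairwise disjoint.
The $\lambda_i$ form a basis of $W^*$, and (b) follows.

Assume (b).
Since the $\PR(U)$ are cones, Theorem~\ref{th:lift} gives (c) once we know that $\PR(U)\neq\{0\}$ implies $\VR(U)\neq\emptyset$.
The valuation of a nonzero point of $\PR(U)$ satisfies Lemma~\ref{lem:meet}(iii) for each finite nonempty subset of $U$.
By transversality these subsets have at most $n$ elements.
So $U$ is finite, and $\VR(U)\neq\emptyset$.
That (c) implies (d) is immediate.

It remains to derive (a) from (d).
Call two distinct sites a \emph{bad pair} if their regions meet and they share a coordinate, and suppose that one exists.
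Only finitely many sites are coordinatewise above a given vector, since they form a bounded subset of $\cH$.
Hence there is a bad pair $a,b$ for which $y=a\wedge b$ is maximal.
The sets $A=\{i\mid a_i<b_i\}$ and $B=\{i\mid b_i<a_i\}$ are nonempty, and there is an index $k\notin A\cup B$.
By Lemma~\ref{lem:meet} the sites nearest to $y$ are those with $c\geq y$, and they satisfy $\delta_c(y)=0$.

We claim that each such site $c\neq a$ has $c_j=y_j$ for some $j\in B$.
Otherwise $\delta_c(y)=0$ yields $c_i=y_i=a_i$ for some $i\notin B$.
Moreover, $a\wedge c\geq y$, with strict inequality on $B$.
By Lemma~\ref{lem:meet} the pair $a,c$ is bad, against the maximality of $y$.

For small $w\in\RR^n$ we have $\delta_a(y+w)=\max_{i\notin B}w_i$ and $\delta_b(y+w)=\max_{i\notin A}w_i$.
The claim gives $\delta_c(y+w)\geq\min_{j\in B}w_j$ for all $c\in D(y)\setminus\{a\}$.
Therefore
\begin{equation}\label{eq:cone}
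  y+w\in\VR(a) \qquad\text{if $w$ is small and } \max_{i\notin B}w_i\leq\min_{j\in B}w_j \enspace .
\end{equation}

In the power diagram from (d), some affine function $\langle\bm h,\bm x\rangle+\bm h_0$ with $\bm h\neq0$ is nonpositive on the region of $a$ and nonnegative on the region of $b$.
Split the indices $i\in[n]$ which maximize $\val\bm h_i+y_i$ into $M^+$ and $M^-$, according to the sign of $\bm h_i$.
If $y+w\in\VR(a)$, then the region of $a$ contains a positive point of valuation $y+w+s\one$, for any $s\in\RR$.
For small $w$ and large $s$, the terms of largest valuation in the affine function have their indices in $M^+\cup M^-$, and they cannot all be positive.
With $\max\emptyset=-\infty$ we conclude that, for small $w$,
\begin{equation}\label{eq:sep}
  \max_{i\in M^+}w_i \ \leq \ \max_{i\in M^-}w_i \qquad\text{if } y+w\in\VR(a) \enspace .
\end{equation}
Likewise the reverse inequality holds if $y+w\in\VR(b)$.

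Taking $w=0$ shows that $M^+$ and $M^-$ are nonempty.
For $p\in M^+$ the vector $w=\epsilon(e_B+e_p)$ satisfies \eqref{eq:cone}.
Then \eqref{eq:sep} forces $p\notin B$ and $M^-\cap B\neq\emptyset$.
Next, $w=\epsilon(e_B+e_k)$ satisfies \eqref{eq:cone}, and $\delta_a(y+w)=\epsilon=\delta_b(y+w)$.
So $y+w\in\VR(b)$, and the reverse of \eqref{eq:sep} shows that $M^+$ meets $B\cup\{k\}$.
As $M^+$ avoids $B$, we obtain $k\in M^+$.
Exchanging the roles of $a$ and $b$ gives $k\in M^-$, which is a contradiction.
\end{proof}

Theorem~\ref{th:dichotomy} contains \cite[Theorem~21]{CJ}; the zero cone corresponds to the empty intersection of Voronoi regions.

\begin{example}
On almost every lattice in $\cH$ each coordinate function is injective.
Such a lattice satisfies (c), although it is not super-discrete if its rank is at least two.
On the other hand, consider the root lattice $\cH\cap\mathbb Z^n$ for $n\geq3$.
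The sites $0$ and $e_1-e_2$ share their third coordinate.
Their regions meet, since no site exceeds $-e_2$ in all coordinates.
So no power diagram in $\KK^n$ tropicalizes to the Voronoi diagram of the root lattice.
\end{example}

\section{Upper bounds on the number of cells}\label{sec:upper}
\noindent
We return to an arbitrary gauge.
From now on $d\geq2$, and $S$ is a generic set of $m$ sites.
All implied constants depend only on $P$.

\begin{proposition}\label{prop:ubt}
The diagram $\VD(S)$ has $O(m^{\lfloor N/2\rfloor})$ cells.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:lift} it suffices to count the nonzero cones $\PR(U)$ for one lift.
Each of them is spanned by the projection of a face of
\[
  \bigl\{(\bm x,\bm z)\in\KK_{\geq0}^N\times\KK_{\geq0}\bigm|\textstyle\sum\bm x_i=1,\ \bm z\leq\langle\bm a,\bm x\rangle\text{ for all }a\in S\bigr\} \enspace .
\]
This is an $N$-dimensional polytope with at most $m+N+1$ facets.
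By the upper bound theorem \cite{McMullen} such a polytope has $O(m^{\lfloor N/2\rfloor})$ faces.
That theorem holds over the real closed field $\KK$ by Tarski's principle.
\end{proof}

For large $N$ we need a different argument.
Call $x\in V$ a \emph{corner} if the space $\bigoplus_{a\in D(x)}\Lambda(I_a(x))$ is all of $W^*$, i.e., if
\begin{equation}\label{eq:corner}
  \sum_{a\in D(x)}\bigl(\dim I_a(x)+1\bigr) \ = \ d+1 \enspace .
\end{equation}

\begin{lemma}\label{lem:corners}
There are $O(m^k)$ corners with at most $k$ nearest sites.
The number of corners and the number of cells agree up to constant factors.
\end{lemma}
\begin{proof}
For a corner $x$, the pair $(x,\rho(x))$ is the only solution of the equations $\lambda_i=\ell_i(a)$, for $a\in D(x)$ and $i\in I_a(x)$.
So a given set $D(x)$ occurs for $O(1)$ corners.
This proves the first claim and, by Corollary~\ref{cor:poset}, one half of the second.

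A point lies in fewer than $2^{d+1}$ cells, so it remains to find a corner in each cell.
Choose $x$ in the cell such that the sum in \eqref{eq:corner} is maximal.
If $x$ is not a corner, some nonzero $w\in W$ is annihilated by all active forms of all sites in $D(x)$.
We may assume that $\lambda_j(w)>0$ for some $j$.
Move a point $(x',r')$ from $(x,\rho(x))$ in direction $w$ as long as $\delta_a(x')=r'$ for all $a\in D(x)$ and $\delta_b(x')\geq r'$ for all $b\in S$.
This stops, because $\lambda_j(w)>0$.
At the end the old active indices are still active.
By \eqref{eq:local} there is also a new nearest site, or a new active form which does not vanish at $w$.
In both cases the sum in \eqref{eq:corner} has grown, a contradiction.
\end{proof}

We will count corners as local minima of linear functions, an idea familiar from Seidel's proof of the asymptotic upper bound theorem \cite{Seidel}.
Our sets are not convex, and so we use piecewise linear Morse theory; cf.\ \cite{Banchoff}.

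Let $\cA$ be a finite arrangement of linear hyperplanes in $V$.
Let $R\subset V$ be a connected union of finitely many polytopes which agrees near each $x\in R$ with $x+C_x$, where the cone $C_x$ is a union of faces of $\cA$.
We call $x$ a \emph{tip} if $C_x$ is convex and pointed.
We call $x$ a \emph{kink} if $C_x$ is neither convex nor invariant under the translations along any line.

\begin{lemma}\label{lem:morse}
If $R$ has $q$ kinks, then it has at most $c\,(1+q)$ tips, where $c$ depends only on $\cA$.
\end{lemma}
\begin{proof}
There are finitely many possible cones, so we fix a pointed convex one, $C$, and count the points with $C_x=C$.
Triangulate $R$.
For each possible cone which is invariant along a line, select one such line.
Choose a linear form $\psi$ which is positive on $C\setminus\{0\}$, injective on the vertices, and nonconstant on the selected lines.

Let $\kappa(x)$ be the number of components of the lower link of a vertex $x$; this is the subcomplex of the link induced by the vertices with smaller value of $\psi$.
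The part of the link where $\psi<\psi(x)$ deformation retracts onto the lower link.
So $\kappa(x)$ is also the number of components of $C_x\cap\{\psi<0\}$, and this is at most the number of faces of $\cA$.
If $C_x$ is convex, then $\kappa(x)\leq1$.
The same holds if $C_x$ is invariant along a line, since then $C_x\cap\{\psi<0\}$ is the product of the connected cone $C_x\cap\ker\psi$ with an open ray.
Hence $\kappa(x)\geq2$ only at kinks.

Points with $C_x=C$ are strict local minima of $\psi$, and thus vertices with $\kappa(x)=0$.
Insert the vertices in increasing order of $\psi$, and follow the number of components of the induced subcomplex.
It rises by one if $\kappa(x)=0$, and otherwise it drops by at most $\kappa(x)-1$.
In the end it equals one.
So at most $1+\sum_{\kappa(x)\geq2}(\kappa(x)-1)$ vertices have $\kappa(x)=0$.
\end{proof}

\begin{theorem}\label{th:upper}
For a fixed gauge with $N$ facets in dimension $d\geq2$, the Voronoi diagram of $m$ generic sites has $O(m^{\min(\lfloor N/2\rfloor,\,d-1)})$ cells and corners.
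\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ubt} and Lemma~\ref{lem:corners} it suffices to show that there are $O(m^{d-1})$ corners.

We first make the regions bounded.
For each facet $G$ of $P$ add a site $b_G$ with $\ell_i(b_G)>\ell_i(a)$ for all $i\in G$ and $a\in S$.
We take these sites so far away that all corners of $S$ keep their nearest sites.
By Lemma~\ref{lem:generic} the enlarged set $S'$ can be chosen generic.
From here on, regions and nearest sites refer to $S'$.
Let $a\in S$.
By the triangle inequality the closed set $\VR(a)$ is star-shaped with center $a$.
Given $v\neq0$, pick a facet $G$ containing $I_a(a+v)$.
Then $\delta_{b_G}(a+sv)<\delta_a(a+sv)$ for large $s$.
So $\VR(a)$ contains no ray from $a$, and hence it is compact.

For $a\in S$ and a vertex or an edge $G$ of $P$ consider
\[
  R(a,G) \ := \ \{x\in\VR(a)\mid G\subseteq I_a(x)\} \enspace .
\]
This finite union of polytopes is star-shaped with center $a$, so it is connected.
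By \eqref{eq:local} its cone $C_x$ consists of the vectors $v$ with
\[
  \ell_i(v) \ = \ \max_{j\in I_a(x)}\ell_j(v) \ \leq \ \max_{j\in I_b(x)}\ell_j(v) \qquad\text{for all } i\in G \text{ and } b\in D(x) \enspace .
\]
Thus Lemma~\ref{lem:morse} applies, with the arrangement of the hyperplanes $\ell_i=\ell_j$.

Call $x\in R(a,G)$ \emph{plain} if $I_a(x)=G$ and each other nearest site has a single active index.
Then $C_x$ is convex, and its lineality space consists of the vectors on which all active $\ell_j$ agree.
So plain corners are tips.
If $x$ is not a corner, then all active $\ell_j$ agree on some $v\neq0$, and $C_x$ is invariant along $\RR v$.
Consequently, each kink is a corner which is not plain.
By \eqref{eq:corner} it has at most $d-\dim G$ nearest sites.

Let $n_k$ be the number of corners of $S'$ with at most $k$ nearest sites.
There are $O(m)$ sets $R(a,G)$, and each point lies in $O(1)$ of them.
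Summing the bounds from Lemma~\ref{lem:morse}, we find $O(m+n_{d-1})$ plain corners in total for edges $G$, and $O(m+n_d)$ for vertices $G$.

We have $n_{d-1}=O(m^{d-1})$ by Lemma~\ref{lem:corners}.
Consider the corners with exactly $d$ nearest sites.
Only $O(m^{d-1})$ of them involve an added site.
By \eqref{eq:corner} each of the others is plain in some $R(a,G)$, where $G$ is an edge.
Hence $n_d=O(m^{d-1})$.
Finally, each corner of $S$ with $d+1$ nearest sites is plain in some $R(a,G)$, where $G$ is a vertex.
So there are $O(m+n_d)=O(m^{d-1})$ of these as well.
\end{proof}

\section{Voronoi diagrams with many cells}\label{sec:lower}
\noindent
Our lower bounds come from small clusters of sites, placed near suitable faces of one ball.
For a sequence $G_1,\dots,G_k$ of proper faces of $P$ we put $\Lambda_j=\Lambda(G_1)+\dots+\Lambda(G_j)$, with $\Lambda_0=0$.

\begin{definition}
The face $G_j$ is \emph{skew} if it is an edge whose two forms $\lambda_i$ are linearly independent modulo $\Lambda_{j-1}$.
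It is \emph{crossing} if it has vertices $p,q$ with $\lambda_p\notin\Lambda_{j-1}$ and $\lambda_p+\lambda_q\in\Lambda_{j-1}$, while $\lambda_i\in\Lambda_{j-1}$ for all its other vertices.
The sequence is \emph{admissible} if each of its faces is skew or crossing.
\end{definition}

These conditions involve only affine dependencies among the vertices, so they are not affected by translating $P$.

\begin{proposition}\label{prop:clusters}
Suppose that $P$ has an admissible sequence of length $k$.
Then for each $M\geq1$ there is a generic set of at most $k(M+1)+d+1$ sites with at least $M^k$ Voronoi cells.
\end{proposition}
\begin{proof}
Prolong the sequence by vertices $G_j=\{i\}$ with $\lambda_i\notin\Lambda_{j-1}$, until $\Lambda_j=W^*$.
A \emph{translate} of $\varphi_G$ is a function $z\mapsto\varphi_G(z-u)$ on $W$.
Adding a constant to a translate gives a translate, since $\lambda_i(0,1)=-1$ for all $i$.
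For a finite family of translates of $\varphi_{G_1},\dots,\varphi_{G_j}$, call $z\in W$ \emph{regular} if the following holds: all the functions are nonnegative at $z$; each function which vanishes at $z$ attains its defining maximum at a single form $\lambda_i$; and these forms, one per vanishing function, are a basis of $\Lambda_j$.
By induction on $j$ we construct a family with $M^{\min(j,k)}$ regular points whose sets of vanishing functions are distinct.
For $j=0$ take the empty family and the point $0$.

For the step, let $L\subseteq W$ be the annihilator of $\Lambda_{j-1}$.
We specify new translates $g_h$ of $\varphi_{G_j}$ and points $y_h\in L$.
\begin{itemize}
\item If $G_j=\{p,q\}$ is skew, take $g_h=\max(\lambda_p-h,\lambda_q+h)$ for $0\leq h\leq M$.
For $1\leq h\leq M$ choose $y_h\in L$ with $\lambda_p(y_h)=h-1$ and $\lambda_q(y_h)=-h$.
Exactly $g_{h-1}$ and $g_h$ vanish at $y_h$, with the forms $\lambda_p$ and $\lambda_q$.
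\item If $G_j$ is crossing, choose $w\in L$ with $\lambda_p(w)=1$; then $\varphi_{G_j}(sw)=\max(s,-s)$.
For $1\leq h\leq M$ take $g_h(z)=\varphi_{G_j}(z-hw)-\frac13$ and $y_h=(h+\frac13)w$.
Only $g_h$ vanishes at $y_h$, with the form $\lambda_p$.
\item If $G_j=\{i\}$ is a vertex, take $g_1=\lambda_i$ and $y_1=0$.
\end{itemize}
In each case the remaining new functions are positive at $y_h$.
The maximizing forms of the vanishing ones are unique, and they are a basis of $\Lambda_j$ modulo $\Lambda_{j-1}$.
In particular, they are independent on $L$.

Now replace each old function $\varphi_G(\,\cdot-u)$ by $\varphi_G(\,\cdot-\epsilon u)$, for a small $\epsilon>0$.
For all $y\in L$, its value at $\epsilon z+y$ is $\epsilon$ times the former value at $z$, with the same maximizing forms.
Let $z$ be one of the old regular points.
By the independence on $L$, there is $y=y_h+O(\epsilon)$ in $L$ such that the new functions which vanish at $y_h$ also vanish at $\epsilon z+y$.
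For small $\epsilon$ all strict inequalities at $y_h$ persist, so $\epsilon z+y$ is regular.
Distinct pairs $(z,h)$ give distinct sets of vanishing functions.
This completes the induction.

It remains to turn the functions into sites.
For each face $G$ in the sequence choose $v_G\in V$ with $\ell_i(v_G)=1$ for $i\in G$ and $\ell_i(v_G)<1$ otherwise.
Given a small $\eta>0$, assign to the function $\varphi_G(\,\cdot-u)$, with $u=(u',u'')\in V\times\RR$, the site
\[
  a \ = \ \eta u'-(1+\eta u'')\,v_G \enspace .
\]
These sites are distinct, because the $v_G$ are distinct and $\ell_i(a)=\eta\lambda_i(u)-1$ for $i\in G$.
For one of our regular points $z=(z',z'')$ let $x=\eta z'$ and $r=1+\eta z''$.
Then
\[
  \ell_i(x-a)-r \ = \ \eta\,\lambda_i(z-u) \qquad\text{for } i\in G \enspace ,
\]
while for $i\notin G$ the left hand side tends to $\ell_i(v_G)-1<0$ as $\eta\to0$.
So $D(x)$ consists of the $d+1$ sites whose functions vanish at $z$, and each has a single active index.
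Thus $(x,r)$ solves a nonsingular system of $d+1$ linear equations, and all other conditions on it are strict inequalities.
Hence these $M^k$ distinct sets $D(x)$ survive any small perturbation of the sites.
Lemma~\ref{lem:generic} and Corollary~\ref{cor:poset} finish the proof.
\end{proof}

\begin{theorem}\label{th:lower}
Let $N>d\geq2$ and $k=\min(\lfloor N/2\rfloor,d-1)$.
There is a gauge with $N$ facets in dimension $d$ for which the maximal number of Voronoi cells, over all generic sets of at most $m$ sites, is $\Theta(m^k)$.
There is also a centrally symmetric polyhedral gauge in dimension $d$ for which this number is $\Theta(m^{d-1})$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:upper} and Proposition~\ref{prop:clusters} we need a $d$-polytope with $N$ vertices and an admissible sequence of length $k$.
For $d=2$ take one edge of any $N$-gon.
For $N=d+1$ take $k$ disjoint edges of a simplex.
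In all other cases $d\geq3$ and $2k\geq d+1$, so $s=d+1-k$ satisfies $2\leq s\leq k$.

Recall that stacking a flat pyramid onto a facet adds one vertex and, in dimension at least three, keeps all edges.
Start with a simplex in $\RR^{2s-1}$, and group its vertices into disjoint edges $G_1,\dots,G_s$.
Stack $k-s$ times to obtain a polytope $Q$ with new vertices $q_{s+1},\dots,q_k$.
In $\RR^{2s-1}\times\RR^{k-s}=\RR^d$ put
\[
  G_j \ = \ \conv\{(q_j,e_{j-s}),\,(q_j,-e_{j-s})\} \qquad\text{for } s<j\leq k \enspace ,
\]
and let $P$ be the convex hull of $Q\times\{0\}$ and these segments.
It has dimension $d$ and projects onto $Q$.
Each $G_j$ is the preimage of a face of $Q$, so it is an edge of $P$, and $P$ has $2k$ vertices.
The edges $G_1,\dots,G_s$ are skew, and they affinely span $\RR^{2s-1}\times\{0\}$.
Each later edge has its midpoint in this subspace and points in a new direction, so it is crossing.
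Stacking $N-2k$ more times gives the required polytope.

The last claim is clear for $d=2$.
For $d\geq3$ use the same construction with $s=2$ and $k=d-1$, but let $Q$ be a centrally symmetric prism over a polygon with many vertices.
Choose two edges $G_1,G_2$ which are not coplanar, and distinct vertices $\pm q_3,\dots,\pm q_k$ outside these edges.
Then take the convex hull of $Q\times\{0\}$ and the segments $\pm G_3,\dots,\pm G_k$.
\end{proof}

\begin{remark}\label{rem:dimension}
By the proof of Proposition~\ref{prop:ubt}, a power diagram as in Section~\ref{sec:lift} with $m$ sites in $\KK^{N'}_{>0}$ has $O(m^{\lfloor N'/2\rfloor})$ cells.
Restricting it to a subset does not increase this number.
So, for even $N\leq2d-2$ and the gauges of Theorem~\ref{th:lower}, the dimension $N$ in Theorem~\ref{th:lift} is the smallest possible, whichever subset takes the place of $\bm X$.
\end{remark}

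Our last application concerns the symmetric tropical distance.

\begin{corollary}\label{cor:symmetric}
For the symmetric tropical distance on $\RR^n/\RR\one$, with $n\geq3$, the maximal number of Voronoi cells of at most $m$ generic sites is $\Omega(m^{\lfloor(2n-1)/3\rfloor})$ and $O(m^{n-2})$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{th:upper}.
Here $\lambda_{ij}=x_i-x_j-r$.
For disjoint nonempty $I,J\subset[n]$ the set $I\times J$ is the face of $P$ on which $e_I-e_J$ is maximized.
We construct admissible sequences of length $\lfloor(2n-1)/3\rfloor$, all of which start with the edge $\{12,13\}$.

For $n=3$ this edge suffices.
For $n=4$ append the skew edge $\{21,24\}$.
For $n=5$ append instead the skew edge $\{34,35\}$, and then the edge $\{14,54\}$.
The latter is crossing.
Indeed, $\lambda_{14}+\lambda_{54}=\lambda_{13}+2\lambda_{34}-\lambda_{35}$, and the point with $x=(2,1,1,0,0)$ and $r=1$ is annihilated by $\Lambda_2$ but not by $\lambda_{14}$.

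A sequence for $n$ stays admissible if we add three new indices $p,q,s$.
Append the skew edge $\{pq,ps\}$, and then the quadrangle $\{1,p\}\times\{2,q\}$.
We have $\lambda_{1q}+\lambda_{p2}=\lambda_{12}+\lambda_{pq}$, and both forms on the right occurred earlier.
The point $(e_p+e_q+e_s,0)$ is annihilated by all earlier forms, but not by $\lambda_{1q}$.
So the quadrangle is crossing, and the length grows by two.
Now apply Proposition~\ref{prop:clusters}.
\end{proof}

\begin{example}
In $\RR^5/\RR\one$ the symmetric tropical Voronoi diagram has $\Theta(m^3)$ cells in the worst case, and the asymmetric one has $\Theta(m^2)$.
More generally, $\lfloor(2n-1)/3\rfloor>\lfloor n/2\rfloor$ for $n=5$ and all $n\geq7$.
For these $n$, Remark~\ref{rem:dimension} shows that the power diagrams in $\KK^n$ used in \cite{CJ} cannot model all generic symmetric tropical Voronoi diagrams, even as abstract posets and after restriction to arbitrary subsets.
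\end{example}

\end{document}
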